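# Exact bounds on the singlet–triplet crossing and the triplet polaron energy in La₂Cu₀.₅Li₀.₅O₄

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a closed-form lower bound on every triplet energy of two holes at a Cu ion with the full $3d^8$ multiplet interaction. The oxygen environment is tetragonal and has arbitrary band structure, with $d_{x^2-y^2}$ the most strongly hybridized orbital. In the strongly covalent regime the ground state remains a singlet until the ratio of the $d_{3z^2-r^2}$ and $d_{x^2-y^2}$ hybridization functions reaches 0.60, a number fixed by the Racah parameters alone. A converse inequality shows that the crossing to a triplet found in LDA+U survives an exact treatment of correlations. When the lattice energy is included, the anti-Jahn-Teller triplet polaron of a CuO₆ cluster costs at least 0.42 eV throughout a stated range of parameters. Under these assumptions it cannot be the 130 meV excitation seen in NQR.

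&nbsp;

When half of the copper in La₂CuO₄ is replaced by lithium, the two cations order and the material becomes a diamagnetic insulator [1,2]. Each Cu site then carries two holes and shares no oxygen with another Cu. The compound is therefore a natural place to study an isolated Zhang-Rice singlet [3]. Its octahedra are strongly elongated, with planar and apical Cu-O distances $r=1.8$ Å and $R=2.4$ Å.

Above 170 K the Cu relaxation rate measured by nuclear quadrupole resonance (NQR) is magnetic and activated, with an energy of about 130 meV [4]. Anisimov, Ezhov and Rice [5] found in LDA+U that a triplet with one $d_{x^2-y^2}$ and one $d_{3z^2-r^2}$ hole falls below the singlet when $R$ is shortened by 16–17%. By analogy with La₂₋ₓSrₓCuO₄ [6], they assigned the NQR energy to this anti-Jahn-Teller polaron. They did not calculate the energy of the relaxed polaron, and they noted that the susceptibility lacks the expected activated term.

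The two-hole impurity problem can be solved exactly for given parameters [7]. Eskes and Sawatzky used this to map the competition between singlet and triplet [8], and the role of the apical oxygen was studied by Fujimori and by Kamimura and Eto [9]. The closest later work is that of Jiang and co-workers, who obtained numerical phase diagrams with the full multiplet and a tight-binding oxygen band on a fixed lattice [10,11]. Other explanations of the NQR energy invoke lattice coupling [12] or a nearby $e_u$ oxygen state [13].

Here we derive inequalities that hold for whole classes of oxygen environments, so that they can be minimized over lattice distortions. The tool is the standard elimination of part of the Hilbert space [14]. To our knowledge the resulting bounds are new. All numbers below are evaluations of the displayed formulas.

We use the impurity model of Refs. [8,10] in the hole picture. Tetragonal symmetry separates the one-hole states into five channels $m$, each containing one $d$ orbital, and a set of oxygen states that do not hybridize. We abbreviate $x^2-y^2$ as $x$ and $3z^2-r^2$ as $z$. The Hamiltonian and hybridization function of a channel are

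$$
h_m=\begin{pmatrix}\epsilon_m&t_m^\dagger\\ t_m&\ell_m\end{pmatrix},\qquad
\Gamma_m(\omega)=t_m^\dagger(\ell_m-\omega)^{-1}t_m , \tag{1}
$$

where the oxygen block $\ell_m$ is any finite Hermitian matrix. Let $L$ be the lowest oxygen level. We set $\epsilon_x=0$ and assume

$$
\epsilon_m\ge0,\qquad \Gamma_m(\omega)\le\eta\,\Gamma_x(\omega)\qquad(m\ne x,\ \omega<L), \tag{2}
$$

with $0<\eta\le1$. The number $\eta$ measures how close the site is to a regular octahedron.

The holes interact on Cu through the Racah parameters $A$, $B$, $C$. Put $J=4B+C$. We need four standard facts about this interaction [8,10]:

- Its lowest term is ${}^3F$, at $U_T=A-8B>0$, and the $xz$ triplet is pure ${}^3F$.
- Its lowest singlet term is ${}^1D$, at $U_D=A-3B+2C$.
- Its expectation value in the $x^2$ singlet is $U=U_T+3J$.
- Its expectation value in the $xz$ singlet is $U_T+2J$.

For numerical statements we take $A=6.5$, $B=0.15$ and $C=0.58$ eV [10]. Then $U_T=5.30$, $U_D=7.21$, $U=8.84$ and $J=1.18$ eV.

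Let $P_m$ project on the $d$ orbital of channel $m$, and write $h=h_x$, $P=P_x$. For two distinguishable holes with repulsion $y$, define

$$
H_{mn}(y)=h_m\otimes1+1\otimes h_n+y\,P_m\otimes P_n .
$$

Let $e(y)$ be the lowest eigenvalue of $h+yP$, and $F(y)$ that of $H_{xx}(y)$. Both refer to the $x$ channel alone. We put

$$
a=e(U_T),\qquad c=e(0)+L,\qquad F_T=F(U_T),\qquad F_S=F(U).
$$

We assume that the Zhang-Rice state is bound, $F_S<c$. Since $2e(0)\le F_S$, this implies $e(0)<L$.

Our main result is that *the lowest singlet and triplet energies of the full multiplet problem satisfy*

$$
F(U_D)\le E_S\le F_S,\qquad
E_T\ge\frac{a+c}{2}-\sqrt{\frac{(a-c)^2}{4}+\eta\,(a-F_T)(c-F_T)} . \tag{3}
$$

To prove this, first take one hole and an energy $\omega<L$. Eliminating the oxygen block shows that $h_m-\omega\ge0$ exactly when $\epsilon_m-\omega-\Gamma_m(\omega)\ge0$. By Eq. (2), no channel has a level below $e(0)$. By eigenvalue interlacing, the second level of each channel is at least $L$.

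Two kinds of two-hole state therefore have energy at least $c$: those with a hole in a non-hybridizing orbital, and antisymmetric orbital states within one channel. Neither has any $d^8$ amplitude. In particular the ground state of $H_{xx}(U)$ is symmetric. Using it as a singlet trial state gives $E_S\le F_S$.

Now take $E<c$. The block of $H_{mn}(y)-E$ with the second hole on oxygen is positive definite. Eliminating it shows that $H_{mn}(y)-E\ge0$ if and only if

$$
h_m+\epsilon_n+yP_m-E-\Gamma_n(E-h_m)\ge0 . \tag{4}
$$

The same equivalence holds with strict inequalities. The spectrum of $E-h_m$ lies below $L$, so an inequality between two hybridization functions carries over to the operators in Eq. (4). Hence positivity for one channel implies positivity for any channel with higher $\epsilon$ and smaller $\Gamma$. This comparison can be applied to each hole in turn.

For singlets, replace the interaction by $U_D$ times the projector on $d^8$. This can only lower the energy, and it conserves the channel of each hole. Comparing both channels with $x$ gives $E_S\ge F(U_D)$.

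For triplets, make the same replacement with $U_T$. Only pairs $m\ne n$ can lie below $c$, so we may take $n\ne x$. Compare $m$ with $x$, and compare $n$ with a copy of $x$ whose hopping is multiplied by $\sqrt\eta$. Then Eq. (4) shows that $E_T\ge E$ whenever

$$
K(E)\ge\eta\,G(E),\qquad\text{where}\quad K(E)=h+U_TP-E,\quad G(E)=\Gamma_x(E-h). \tag{5}
$$

Applied to $H_{xx}(U_T)$, Eq. (4) gives $K(F_T)\ge G(F_T)>0$, so $F_T<a$. The eigenvalues of $K(E)$ have the form $k-E$ with $k\ge a$. Those of $G(E)$ are sums of terms $(k-E)^{-1}$ with $k\ge c$ and non-negative coefficients. For $F_T\le E<\min(a,c)$ it follows that

$$
K(E)\ \ge\ \frac{a-E}{a-F_T}\,K(F_T)\ \ge\ \frac{a-E}{a-F_T}\,G(F_T)\ \ge\ \frac{(a-E)(c-E)}{(a-F_T)(c-F_T)}\,G(E).
$$

Thus Eq. (5) holds up to the lower root of $(a-E)(c-E)=\eta(a-F_T)(c-F_T)$. That root is the bound in Eq. (3), which completes the proof.

How close to regular must the octahedron be for a triplet to become the ground state? If $F_S<a$, Eq. (3) shows that the singlet is strictly lower for

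$$
\eta<\eta_-=\frac{(a-F_S)(c-F_S)}{(a-F_T)(c-F_T)} . \tag{6}
$$

There is also an answer that needs almost no information about the oxygen. Call the site strongly covalent if $F_S\le e(0)$, that is, if the second hole is added at an energy no higher than the bare $d$ level. *A strongly covalent site has a singlet ground state whenever*

$$
\eta<\frac{U_T}{U}=\frac{A-8B}{A+4B+3C}\approx0.60 . \tag{7}
$$

Indeed, Eq. (4) for $H_{xx}(U)$ gives $G(F_S)\le h+UP-F_S$, and so

$$
K(F_S)-\eta G(F_S)\ \ge\ (1-\eta)(h-F_S)+(U_T-\eta U)P .
$$

Both terms on the right are non-negative. A common null vector would be a pure oxygen eigenstate with energy $F_S<L$, which is impossible. The sum is therefore positive definite, and $E_T>F_S\ge E_S$.

The covalency condition can be removed. Put $y_0=F_S+\Gamma_x(F_S)$, so that $h+y_0P-F_S\ge0$. Regrouping the two terms around this operator gives a singlet ground state for $\eta<(U_T-y_0)/(U-y_0)$.

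The constant in Eq. (7) is nearly optimal. Consider the ligand-field limit, in which $\Gamma_x=\Gamma$ and $\Gamma_z=\eta\Gamma$ are constants, $\epsilon_z=0$, and the $t_{2g}$ levels are remote. There

$$
E_T=U_T-(1+\eta)\Gamma,\qquad E_S=U-(1+\eta)\Gamma-\sqrt{(1-\eta)^2\Gamma^2+J^2},
$$

and the triplet bound in Eq. (3) becomes an equality. Strong covalency means $\Gamma\ge U$. At $\Gamma=U$ the levels cross at $\eta=1-\sqrt8\,J/U=0.62$.

The crossing can also be bounded from the other side. Suppose that $\epsilon_z=0$ and $\Gamma_z=\eta\Gamma_x$. Let $w_D$ be the $d^8$ weight of the ground state of $H_{xx}(U_D)$, and $-E_h$ its total Cu-O hopping energy. *The ground state is then a triplet whenever*

$$
\eta>\eta_+=1-\frac{4(U_D-U_T)\,w_D}{E_h},\qquad\text{and }\ \eta_+<1 . \tag{8}
$$

To see this, let $\phi$ be the component of that normalized state with the second hole on Cu, and put $E=F(U_D)$. Elimination of the other component gives

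$$
[h+U_DP-E-G(E)]\phi=0,\qquad \langle\phi|P|\phi\rangle=w_D,\qquad \langle\phi|G(E)|\phi\rangle=E_h/4 .
$$

Therefore

$$
\langle\phi|K(E)-\eta G(E)|\phi\rangle=(1-\eta)E_h/4-(U_D-U_T)w_D ,
$$

which is negative for $\eta>\eta_+$. The $xz$ triplets, of symmetry ${}^3B_{1g}$, are described exactly by $H_{xz}(U_T)$. By Eq. (4), one of them lies below $F(U_D)\le E_S$.

Finally, $w_D>0$. Otherwise the state would be an eigenstate of $H_{xx}(0)$ below $c$. The only such state is the noninteracting ground state, and it has nonzero $d^8$ weight.

We now specialize to a CuO₆ cluster. The $x$ channel has one oxygen orbital, with hopping $V$. We assume that this orbital is the lowest oxygen level $L$, as O-O hopping makes it within the plane. Then

$$
e(y)=\frac{y+L}{2}-\sqrt{\frac{(y-L)^2}{4}+V^2},\qquad
L-F=2V^2\left(\frac1{y-F}+\frac1{2L-F}\right), \tag{9}
$$

where $F(y)$ is the lowest root. With Harrison's distance law [15], the hoppings in the two $e_g$ channels are

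$$
V=V_0\,(1.8\,\text{Å}/r)^{7/2},\qquad V_z^2=\tfrac13V^2\left[1+2(r/R)^7\right]. \tag{10}
$$

For $|pd\pi|\le|pd\sigma|/2$ the $t_{2g}$ hoppings do not exceed $V_z$. Equation (2) then holds for $R\ge r$ with $\eta=V_z^2/V^2$. Thus Eq. (7) says that *a strongly covalent octahedron with $R/r>1.141$ has a singlet ground state*. At $r=1.8$ Å, a triplet needs an apical contraction of more than 14%.

The cuprate values $t_{pd}=1.3$–$1.5$ eV, $\Delta=2.75$–$3.5$ eV and $t_{pp}=0.55$ eV of Ref. [10] correspond to $V=2t_{pd}$ and $L=\Delta-2t_{pp}$. After rescaling $V$ from $r=1.9$ Å, they lie within the range

$$
3.1\le V_0\le3.7\ \text{eV},\qquad 0.5\le L\le2.5\ \text{eV}. \tag{11}
$$

As an example take $V=3.3$ eV and $L=1.75$ eV. In eV, Eq. (9) gives

$$
e(0)=-2.539,\quad a=-0.222,\quad c=-0.789,\quad F_T=-3.697,\quad F(U_D)=-3.436,\quad F_S=-3.267 ,
$$

together with $w_D=0.1168$ and $E_h=6.31$ eV. The site is strongly covalent, with $\eta_-=0.747$ and $\eta_+=0.858$. If the $z$ channel has the same $d$ and oxygen levels as the $x$ channel, *the ground state is a singlet below 19.6% apical contraction and a triplet above 22.5%*, up to the regular octahedron.

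An on-site repulsion $U_p$ in the oxygen $\sigma$ orbitals does not act on triplets. In the singlet trial state it replaces $2L$ by $2L+U_p/4$. For $U_p=4$ eV this moves the lower limit to about 15%, so the LDA+U value [5] is compatible with the exact bounds.

A level crossing at fixed geometry does not determine the energy of a polaron, because the distortion must be paid for. Write $R=2.4\,\text{Å}-u$ and $r=1.8\,\text{Å}+v$. Let $W(u,v)$ be the total energy of the distorted singlet, measured from equilibrium. The Born-Oppenheimer energy of the polaron is

$$
E_{\rm pol}=W+E_{xz}-E_S ,
$$

where $E_{xz}$ is the lowest eigenvalue of $H_{xz}(U_T)$. From here on energies are in eV and lengths in Å. We assume

$$
W\ge9u^2+36v^2 , \tag{12}
$$

whatever the displacements of the more distant atoms. This corresponds to oxygen oscillators of 49 meV (apical) and 69 meV (planar). For comparison, the apical mode of La₂CuO₄ is at 53 meV [16], and its planar bond-stretching modes lie at roughly 70–90 meV [17].

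*For all parameters in Eq. (11), and all distortions with $0\le u\le0.6$ and $0\le v\le0.2$,*

$$
E_{\rm pol}\ge0.42\ \text{eV}-U_p/16 . \tag{13}
$$

These distortions extend to the regular octahedron and beyond. The level $L$ may vary with the distortion in any way within its range.

For the proof, lower all oxygen levels of the $z$ channel to $L$, and lower $\epsilon_z$ to zero. This gives $E_{xz}\ge T(L,V,V_z)$, where $T$ is the lowest eigenvalue of

$$
\begin{pmatrix}U_T&V_z&V&0\\V_z&L&0&V\\V&0&L&V_z\\0&V&V_z&2L\end{pmatrix}.
$$

The matrix is affine in its parameters, so $T$ is concave. The coefficient of $V_z$ has norm one, and $V_z\ge V/\sqrt3$. Hence

$$
T(L,V,V_z)\ge T(L,V,V/\sqrt3)-(V_z-V/\sqrt3).
$$

For the singlet, use the $x^2$ trial state with weights 0.10, 0.65 and 0.25 on $d^8$, $d^9\underline L$ and $d^{10}\underline L^2$, and with bonding signs. It gives

$$
E_S\le S+U_p/16,\qquad S=0.884+1.15L-1.861V .
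$$

The function $T(L,V,V/\sqrt3)-S$ is concave in $(L,V)$. An affine lower bound on it therefore needs checking only at the corners of the rectangle $2\le V\le3.7$, $0.5\le L\le2.5$. This rectangle contains every value reached by the allowed distortions. At the corners $S<c$, and Eqs. (3) and (9) with $\eta=1/3$ give the following.

| $V$ | $L$ | $a$ | $c$ | $F_T\ge$ | $T\ge$ | $S\le$ | $T-S\ge$ |
|---|---|---|---|---|---|---|---|
| 2.0 | 0.5 | −0.224 | −1.266 | −2.68 | −1.941 | −2.263 | 0.322 |
| 2.0 | 2.5 | 1.459 | 1.392 | −0.40 | 0.370 | 0.037 | 0.333 |
| 3.7 | 0.5 | −1.510 | −2.958 | −5.91 | −4.438 | −5.426 | 0.988 |
| 3.7 | 2.5 | −0.056 | −0.155 | −3.70 | −2.182 | −3.126 | 0.944 |

The last column exceeds $(0.94-1/\sqrt3)V-0.41$, which is 0.315 at $V=2$ and 0.932 at $V=3.7$. Consequently

$$
E_{xz}-E_S\ge0.94V-V_z-0.41-U_p/16 . \tag{14}
$$

To express this through the displacements, put $p=(1.8/r)^{7/2}$ and $q=(1.8/R)^7$. The inequality $s\le(s^2+0.65^2)/1.3$ gives

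$$
V_z/V_0\le(p^2+2q)/3.9+0.325 .
$$

Convexity gives $p\ge1-1.95v$. The Taylor coefficients of $q(u)$ are positive and $q(0.6)=1$, so $q\le0.1335+0.39u+1.76u^2$ for $0\le u\le0.6$. Since $0.94p-p^2/3.9$ increases for $p\le1$, we obtain

$$
E_{\rm pol}\ge9u^2+36v^2+V_0\left(0.29-0.2u-0.91u^2-0.84v-0.98v^2\right)-0.41-U_p/16 .
$$

Apart from the last term, the minimum of this quadratic is 0.422 at $V_0=3.1$ and 0.564 at $V_0=3.7$. The minimum is concave in $V_0$, which proves Eq. (13).

Relaxation lowers this bound by less than 0.1 eV. With $U_p=4$ eV the bound is still 0.17 eV. With $U_p=0$ and both stiffnesses halved, it is still above 0.31 eV.

The least certain input is the ordering of the levels, since a distortion also changes the Madelung potentials. If the $z$-channel levels lie lower than assumed by an amount $\delta$, Eq. (13) decreases by at most $\delta$. A further inequality avoids this input. It uses neither Eq. (2), nor Eq. (10), nor the cluster approximation. *With interactions on Cu only, a ${}^3B_{1g}$ ground state with Cu spin moment $\mu$ (in $\mu_B$, for $S_z=1$) obeys*

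$$
E_S-E_{xz}\le\tfrac12J\mu^2 . \tag{15}
$$

Let $\psi$ be the ground state of $H_{xz}(U_T)$. Let $w$ be its $d^8$ weight and $n_x$, $n_z$ its Cu occupations, so that $\mu=n_x+n_z$. The singlet with the same orbital function has mean energy $E_{xz}+2Jw$, so $E_S-E_{xz}\le2Jw$.

Now use the product of the two reduced density matrices of $\psi$ as a trial density matrix for $H_{xz}(U_T)$. It has the same one-hole energy as $\psi$, and its interaction energy is $U_Tn_xn_z$. The variational principle then gives $w\le n_xn_z\le\mu^2/4$, which proves Eq. (15).

For the moment $\mu=0.8$ reported in Ref. [5], the triplet can lie at most 0.38 eV below the singlet. By Eq. (12), the contraction of 0.38 Å proposed there costs at least 1.3 eV. That polaron therefore lies at least 0.9 eV above the ground state, or 0.7 eV if $\mu=1$. Bringing it down to 130 meV would require $\mu>1.4$, with the holes mainly on copper.

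In conclusion, Eqs. (3) and (6)–(8) bound the singlet–triplet crossing without a mean-field approximation, and they confirm that shortening the apical bonds produces a high-spin ground state. Equations (13) and (15) show that the resulting polaron is too costly to be the NQR excitation, for the stated parameters and stiffnesses. This also removes its conflict with the susceptibility, since at room temperature the Boltzmann factor of a 0.42 eV level is about $10^{-5}$ of that of a 130 meV level. These conclusions concern a two-hole model with a static lattice and tetragonal distortions. They do not test lower-symmetry or defect states, and the origin of the 130 meV activation energy, like that of the relaxation below 170 K, remains open.

&nbsp;

[1] J. L. Sarrao *et al.*, Phys. Rev. B **54**, 12014 (1996).

[2] J. P. Attfield and G. Férey, J. Solid State Chem. **80**, 112 (1989).

[3] F. C. Zhang and T. M. Rice, Phys. Rev. B **37**, 3759 (1988).

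[4] Y. Yoshinari *et al.*, Phys. Rev. Lett. **77**, 2069 (1996).

[5] V. I. Anisimov, S. Yu. Ezhov and T. M. Rice, Phys. Rev. B **55**, 12829 (1997); cond-mat/9609202.

[6] V. I. Anisimov, M. A. Korotin, J. Zaanen and O. K. Andersen, Phys. Rev. Lett. **68**, 345 (1992).

[7] M. Cini, Solid State Commun. **24**, 681 (1977); G. A. Sawatzky, Phys. Rev. Lett. **39**, 504 (1977).

[8] H. Eskes and G. A. Sawatzky, Phys. Rev. Lett. **61**, 1415 (1988); H. Eskes, L. H. Tjeng and G. A. Sawatzky, Phys. Rev. B **41**, 288 (1990).

[9] A. Fujimori, Phys. Rev. B **39**, 793 (1989); H. Kamimura and M. Eto, J. Phys. Soc. Jpn. **59**, 3053 (1990).

[10] M. Jiang, M. Moeller, M. Berciu and G. A. Sawatzky, Phys. Rev. B **101**, 035151 (2020).

[11] M. Jiang, M. Berciu and G. A. Sawatzky, Phys. Rev. Lett. **124**, 207004 (2020).

[12] Z. G. Yu, A. R. Bishop and J. T. Gammel, J. Phys.: Condens. Matter **10**, L437 (1998).

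[13] A. S. Moskvin and co-workers, cond-mat/9811293; arXiv:1410.7037.

[14] P.-O. Löwdin, J. Math. Phys. **3**, 969 (1962).

[15] W. A. Harrison, *Electronic Structure and the Properties of Solids* (Freeman, San Francisco, 1980).

[16] G. A. Kourouklis *et al.*, "Raman study of La₂CuO₄: possibility of local symmetry breaking," Phys. Rev. B **36** (1987).

[17] L. Pintschovius, Phys. Status Solidi B **242**, 30 (2005).
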